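\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\bph{\bar\varphi}
\def\dd{\,\mathrm d}
\def\K{\mathcal K}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A proof of unimodality of the speed for near-critical Galton--Watson trees and for percolation on the binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a Galton--Watson tree with leaves, the speed of the $\lambda$-biased random walk is conjectured to have a single maximum. We prove this for slightly supercritical trees with finite variance, where the traps are deepest, and for Bernoulli percolation on the binary tree at every supercritical parameter. Both results cover the entire ballistic regime.
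\end{abstract}

\tableofcontents

\section{Introduction}

Let $Z$ take values in $\{0,1,2,\dots\}$, with generating function $f$, mean $m\in(1,\infty)$ and $\P(Z=0)>0$. Let $q\in(0,1)$ be the extinction probability of the corresponding Galton--Watson tree. Attach an artificial parent $\rho^*$ to the root, at which the walk is reflected. From any other vertex $v$, with $Z(v)$ children, the $\lambda$-biased walk $(\xi_k)$ moves to the parent with probability $\lambda/(\lambda+Z(v))$ and to each child with probability $1/(\lambda+Z(v))$. Lyons, Pemantle and Peres \cite{LPP96} showed that on the event of survival the speed
\[
\ell(\lambda)=\lim_{k\to\infty}\frac{|\xi_k|}{k}
\]
exists and is deterministic, and that it is positive exactly for $\lambda\in(\lambda_c,m)$, where $\lambda_c=f'(q)$. Decreasing $\lambda$ pushes the walk towards infinity, but also into the finite subtrees, which act as traps. We call $\ell$ \emph{unimodal} if there is $\lambda_*$ such that $\ell$ is strictly increasing on $(\lambda_c,\lambda_*]$ and strictly decreasing on $[\lambda_*,m)$.

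On survival, the vertices with infinitely many descendants form a leafless Galton--Watson tree, the \emph{backbone} \cite[Section I.12]{AN}. Its offspring variable $K$ has generating function
\[
g(t)=\frac{f(q+(1-q)t)-q}{1-q}=\sum_{n\ge1}p_nt^n,\qquad p_1=\lambda_c,\quad g'(1)=m .
\]
Our results are the following.

\begin{theorem}\label{thm:critical}
There is an absolute constant $\eta>0$ such that, if
\begin{equation}\label{eq:hyp}
\P(K=2)\le\eta\qquad\text{and}\qquad \E[K;K\ge3]\le\eta\,\P(K=2),
\end{equation}
then $\ell$ is unimodal and $\lambda_*\le1$.
\end{theorem}

\begin{corollary}\label{cor}
Let $(Z_j)$ be offspring variables with $\E Z_j\downarrow1$, $(Z_j^2)$ uniformly integrable and $\inf_j\Var Z_j>0$. Then the speed is unimodal for all large $j$. In particular, it is unimodal for Poisson trees of mean close to $1$. It is also unimodal for Bernoulli percolation on any regular tree of degree at least $3$, or on any supercritical Galton--Watson tree of finite variance, when $p-p_c>0$ is small enough.
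\end{corollary}

\begin{theorem}\label{thm:binary}
Let $Z\le2$ and $\P(Z=1)^2\ge4\,\P(Z=0)\P(Z=2)$. Then $\ell$ is unimodal and $\lambda_*\le1$. In particular this holds for Bernoulli percolation on the binary tree, for every $p\in(\frac12,1)$.
\end{theorem}

For leafless trees the analogous statement is the monotonicity conjecture of \cite{LPP97}. It was proved for small $\lambda$ in \cite{BFS,SWX}, on a longer interval for one offspring law in \cite{MK}, and on all of $(0,m)$ for $Z\ge4$ by Schwarzfischer \cite{S}. With leaves, the competition between drift and trapping goes back to Barma and Dhar \cite{BD}. Unimodality is the first question raised in the survey of Ben Arous and Fribergh \cite[Section 1.1]{BF}, where it is supported by simulations. Regularity of the speed is studied in \cite{BT1,BT2}. We know of no proof of unimodality in the literature for any law with leaves. We do not settle the question for all laws: for instance, Poisson trees of intermediate mean and near-critical trees of infinite variance are not covered.

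Let us describe the proof. Since $\ell'$ changes sign, we need information about the second derivative. We start from A\"id\'ekon's formula \cite{A} and write the speed as a functional of a single probability measure $\pi$ on $(0,1)$. For $\lambda>1$, the way in which $\pi$ is tilted as $\lambda$ grows shows that the speed decreases. For $\lambda<1$, put $\eps=1-\lambda_c$ and $u=q/(1-q)$. Near criticality, with $\lambda=1-b\eps$,
\[
\frac{2\ell}{1+\ell}\approx\frac{\eps\,(b+r)}{1+2u/(1-b)},
\]
where $r$ is the ratio of the first two moments of $\pi$. All terms vary on the same scale, so no small parameter is left, and the task is to bound the curvature of $r$ with a good constant. We do so on each fixed tree, using Thomson's principle for one side and Dirichlet's principle for the other. To average these bounds we use the idea of \cite{S}: linearise the fixed point equation for the law of the escape probability and exploit the symmetry of the resulting operator. Here the idea is applied to Laplace transforms, with a different test function, and is combined with total positivity.

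\paragraph{Notation:} We write $a=\lambda_c$, $\eps=1-a=\P(K\ge2)$, $u=q/(1-q)$ and $\beta=1-\lambda$. A dot denotes the derivative $\lambda\frac{\mathrm d}{\mathrm d\lambda}$. Dependence on $\lambda$ is usually suppressed, and constants implied by $O(\cdot)$ are absolute. Both theorems have $p_2>0$, which we assume throughout.

\section{A formula for the speed and bounds on its derivatives}

Let $X$ be the probability that the walk on the backbone, started at the root, never visits $\rho^*$. It is the effective conductance from $\rho^*$ to infinity when the edge above a vertex of generation $j$ has resistance $\lambda^j$; see \cite[Chapter 2]{LP} for electrical networks. Let $X^{(k)}$ be the conductance to generation $k$, so that $X^{(0)}=1$ and $X^{(k)}\downarrow X$. Indexing the children of the root by $i$,
\begin{equation}\label{eq:rde}
X=\frac S{\lambda+S},\quad S=\sum_{i=1}^KX_i,\qquad\text{hence}\qquad
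\frac X{X-\beta}=\frac{S}{\lambda(S-\beta)},\quad \frac\lambda{X-\beta}=1+\frac1{S-\beta}.
\end{equation}
The variable $X$ is nonincreasing in $\lambda$, and $X\ge\beta$. It is a.s.\ positive for $\lambda<m$ \cite{L}. For $\lambda\in(a,m)$ we have $\E[1/(X-\beta)]<\infty$ \cite[Section 4.1]{A}.

Put $G(s)=\E e^{-sX}$, $P(s)=\E Xe^{-sX}$ and $\ph=1-G$. We use $s\in(0,\infty)$ and $G,\ph\in(0,1)$ interchangeably as coordinates, and $g,g',g''$ are evaluated at $G$. Since $G$ is log-convex in $s$, the coordinate $s$ is a convex increasing function of $-\log G$. Define
\[
\langle F\rangle=\int_0^\infty F e^{\beta s}P\dd s=\int_0^1Fe^{\beta s}\dd G,\qquad M_n=\langle G^n\rangle,\qquad \pi(F)=\frac{\langle F\rangle}{M_0},\qquad\bph=\pi(\ph).
\]
Let $X_0,X_1,\dots$ be independent copies of $X$, and set $D_n=X_0+\dots+X_n-\beta$, $D=D_1$ and $Y_n=\beta/D_n$. Then $M_n=\E[X_0/D_n]$, and by exchangeability
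\[
N_n:=(n+1)M_n=1+\E Y_n .
\]

\begin{proposition}\label{prop:formula}
Let $\lambda\in(a,m)$. Then $\pi(g')=\lambda$, and
\begin{equation}\label{eq:speed}
v:=\frac{2\ell}{1+\ell}=\frac{V}{z+u}=\frac{A}{B+u\Theta}.
\end{equation}
Here $z=\pi(Gg')/\pi(g')$, $V=z-\pi(g)$, and, with $r_n=M_n/M_1$,
\[
A=\sum_{n\ge1}(n-\lambda)p_nr_n,\qquad B=\sum_{n\ge1}np_nr_n,\qquad\Theta=\frac{\lambda}{\lambda-a}\sum_{n\ge2}np_nr_{n-1}.
\]
\end{proposition}

\begin{proof}
Taking expectations in the second identity of \eqref{eq:rde} gives $\lambda M_0=\langle g'\rangle$. A\"id\'ekon's formula \cite[Theorem 1.1]{A} states that
\[
\ell=\frac{\E[(Z-\lambda)\Xi]}{\E[(Z+\lambda)\Xi]},\qquad \Xi=\frac{\hat X_0}{\hat X_0+\dots+\hat X_Z-\beta},
\]
where the $\hat X_i$ are i.i.d.\ escape probabilities of the unconditioned tree, independent of $Z$, and $\Xi=0$ if $\hat X_0=0$. Finite subtrees carry no current, so $\hat X_i$ has Laplace transform $q+(1-q)G$. Hence $\E\Xi=(1-q)^2\langle u+g\rangle$ and $\E Z\Xi=(1-q)^2\langle(u+G)g'\rangle$. Therefore
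\[
v=1-\frac{\lambda\E\Xi}{\E Z\Xi}=\frac{\langle Gg'-\lambda g\rangle}{\langle Gg'\rangle+u\lambda M_0}.
\]
Dividing through by $\lambda M_0$ gives the first expression. Dividing by $M_1$ and using $(\lambda-a)M_0=\langle g'-a\rangle$ gives the second.
\end{proof}

As $\ell$ is an increasing function of $v$, it suffices to study $v$. For the rest of this section let $\lambda<1$. Put $x=-\dot X$, and let $W$ be the increasing limit of the variables $W^{(k)}$, where $W^{(0)}=0$ and $W^{(k)}$ is given by the finite-depth version of the second of the recursions
\begin{equation}\label{eq:xW}
x=\frac{(1-X)^2}\lambda\Big(S+\sum_{i=1}^Kx_i\Big),\qquad W=\frac{(1-X)^2}\lambda\Big(1+\sum_{i=1}^KW_i\Big).
\end{equation}
The first recursion is the derivative of \eqref{eq:rde}; the next lemma shows that $x$ exists. Since $(1-X)^2S/\lambda=X(1-X)$, induction gives $\beta^2W^{(k)}\le X^{(k)}-\beta^2$. So $W$ is bounded.

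\begin{lemma}\label{lem:path}
On every leafless tree, $X$ and the $Y_n$, $n\ge1$, extend holomorphically to $\{|\lambda|<1\}$. They are locally bounded there, uniformly in the tree and in $n$. For $\lambda\in(0,1)$ and $n\ge1$, with $\zeta=\lambda X+2\lambda x+\beta\lambda W/2$,
\begin{equation}\label{eq:path}
0\le-\dot Y_n\le\frac{2\lambda}{1+\lambda}\,\frac1{D_n},\qquad
(n-1)\dot Y_n^2\le-\ddot Y_n\le\frac{\zeta_0+\dots+\zeta_n-2\lambda^2}{D_n^2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Holomorphy.} Let $\psi=1-\beta/X$, and define $\psi^{(k)}$ likewise. Then $\psi^{(0)}=\lambda$. By \eqref{eq:rde}, $\psi=\lambda\tilde\psi$, where $(1-\tilde\psi)^{-1}=\sum_i(1-\psi_i)^{-1}$. Now $|\psi|<1$ is equivalent to $\operatorname{Re}(1-\psi)^{-1}>\frac12$, so induction gives $|\psi^{(k)}|\le|\lambda|$ on the unit disc. By Vitali's theorem $\psi^{(k)}\to\psi$ locally uniformly. Moreover
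\[
\operatorname{Re}\frac1{Y_n}=\operatorname{Re}\sum_{i=0}^n\frac1{1-\psi_i}-1\ge\frac{1-|\lambda|}{1+|\lambda|}.
\]
This proves the first claim. Since $\operatorname{Re}Y_n>0$, Harnack's inequality gives $|\partial_\lambda Y_n|\le2Y_n/(1-\lambda^2)$ on $(0,1)$, which is the upper bound on $-\dot Y_n$.

\emph{Thomson's principle.} We have $1/X^{(k)}=\min\sum_{j=0}^k\lambda^je_j$, the minimum being over nonnegative unit flows, where $e_j$ is the sum of the squared flows into generation $j$. Here $1=e_0\ge e_1\ge\cdots$. Summation by parts gives
\[
\psi^{(k)}=\max\Big(\sum_{j=1}^k(e_{j-1}-e_j)\lambda^j+e_k\lambda^{k+1}\Big).
\]
So $\log\psi^{(k)}$ is a convex increasing function of $\log\lambda$. Consequently $T=(1-\psi)/(1+\psi)=\tanh(-\frac12\log\psi)$ is concave and nonincreasing in $\log\lambda$, and so is $H=(\sum_{i=0}^n1/T_i)^{-1}$. Since $Y_n=2H/(1+(n-1)H)$, we obtain $\dot Y_n\le0$ and $\ddot Y_n\le-(n-1)\dot Y_n^2$.

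\emph{Dirichlet's principle.} Let $\theta=\sqrt\lambda$ and let $v^*$ be the parent of $v$. Dividing the potential at generation $j$ by $\theta^{j+1}$, we get
\[
X^{(k)}=\min_F\sum_{v\ne\rho^*}\big(F(v^*)-\theta F(v)\big)^2 ,
\]
over functions with $F(\rho^*)=1$ that vanish from generation $k$ on. The minimiser satisfies $F(v)=F(v^*)(1-X_v)/\theta$, where $X_v$ is the escape probability of the truncated subtree at $v$. Thus $\sum_{v\neq\rho^*}F(v)^2=W^{(k)}$. Using this minimiser as a competitor at nearby $\theta$ shows that $\partial_\theta^2X^{(k)}\le2W^{(k)}$. Hence
\[
\ddot X=\tfrac12\dot X+\tfrac14\lambda\,\partial_\theta^2X\le\tfrac12\lambda W .
\]
Finally $\dot\beta=\ddot\beta=-\lambda$ and $\dot D_n=\lambda-\sum x_i$, so
\[
-\ddot Y_n=\frac{\lambda\sum X_i+2\lambda\sum x_i-2\lambda^2+\beta\sum\ddot X_i}{D_n^2}-\frac{2\beta\dot D_n^2}{D_n^3},
\]
which gives the last inequality.
\end{proof}

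By Cauchy's estimates, $x$ is bounded, we may differentiate under expectations and sums, and $v$ is analytic on $(a,1)$. The next proposition is the main estimate. For $\lambda\in(a,1)$ the density of $\pi$ decreases in $G$, so $\bph\ge\frac12$. We set
\[
b=2\bph-1\in[0,1),\qquad r=r_2,\qquad\delta=\frac{\dot r}r,\qquad
\Lambda=\eps+\frac{2\pi(g'\ph)+\beta/(2\eps)}{\pi(\ph^2)} .
\]

\begin{proposition}\label{prop:bounds}
Let $\lambda\in(a,1)$, and let $\mu$ be a constant such that $-\dot Y_1\le\mu/D$ a.s. Then $\frac12\le r\le\frac23$ and
\begin{gather}
-\frac{4\lambda}{3(1+\lambda)}\le\eps\delta\le0.422\,\mu,\label{eq:first}\\
\eps^2\,\frac{\ddot r}r\le1.31\Big(\frac\Lambda3\Big)^2\frac{1+3b}{1+b}+3(\eps\delta_+)^2.\label{eq:second}
\end{gather}
Moreover $\eps|\dot M_n|\le1$ and $\eps^2|\ddot M_n|\le2\Lambda$ for all $n\ge1$.
\end{proposition}

\begin{proof}
We have $r=2N_2/(3N_1)\le\frac23$, and $r\ge\frac12$ by Lemma \ref{lem:shape}. Put $l_n=-\dot N_n/N_n\ge0$, so that $\delta=l_1-l_2$, and put $m_2=\E D^{-2}$. By Lemma \ref{lem:apriori}, $m_2\le\eps^{-2}$ and $\E D_n^{-1}\le2/((n+1)\eps)$. Together with \eqref{eq:path}, this bounds $\dot M_n$ and $l_2$, and gives the lower bound in \eqref{eq:first}.

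\emph{1. The first derivative.} Let $Y_{ij}=\beta/(X_i+X_j-\beta)$. Differentiating the identity $2/Y_2=1+\sum_{0\le i<j\le2}1/Y_{ij}$ and using exchangeability, we find
\[
\dot N_2=\frac32\,\E\Big[\dot Y_1\frac{D^2}{(D+X_2)^2}\Big]=\frac32\,\E\Big[\dot Y_1D^2\int_0^\infty se^{-sD}G\dd s\Big].
\]
Let $\kappa=(1-\frac32G)_+$, so that $1-G/r\le\kappa$. By Cauchy--Schwarz,
\begin{align*}
\delta N_1&=\E\Big[-\dot Y_1D^2\int_0^\infty se^{-sD}\Big(1-\frac Gr\Big)\dd s\Big]
\le\mu\,\E\int_0^\infty s\kappa\,De^{-sD}\dd s\\
&\le\mu\sqrt{2m_2}\,\Big(\E\int_0^\infty\kappa^2De^{-sD}\dd s\Big)^{1/2}.
\end{align*}
Integrate by parts, and use $\E e^{-sD}=G^2e^{\beta s}$ and $3\kappa G\le\frac12$. The last expectation equals
\[
\int_0^13\kappa G^2e^{\beta s}\dd G\le\int_0^13\kappa G^2\dd G+\frac12\int_0^1G(e^{\beta s}-1)\dd G=\frac2{27}+\frac{N_1-1}4 .
\]
Hence
\[
\delta_+^2\le\mu^2m_2\,\frac{N_1/2-19/54}{N_1^2}\le\frac{27}{152}\,\frac{\mu^2}{\eps^2}.
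\]
Since $27/152<0.422^2$, this proves \eqref{eq:first}.

\emph{2. Averaging $\zeta$.} Let $R(s)=\E[\zeta e^{-sX}]/P(s)$. By Lemma \ref{lem:tp}, $R$ is nonnegative and nondecreasing, and
\[
\bar R:=\frac{\pi(R\ph^2)}{\pi(\ph^2)}\le\frac{\lambda\Lambda}\eps .
\]
We need to bound $\E[(\zeta_0+\zeta_1)/D^2]=\langle2sGR\rangle$. For $t\ge0$ define
\begin{gather*}
I(t)=\langle2sG1_{s>t}\rangle=\E\frac{(1+Y_1)(1+tD)e^{-tD}}D,\qquad J(t)=\frac{\pi(\ph^21_{s>t})}{\pi(\ph^2)},\\
p(t)=\frac{\pi(G1_{s>t})}{\pi(G)}=\frac{\E[(1+Y_1)e^{-tD}]}{N_1}.
\end{gather*}
Writing $R$ as a mixture of the functions $1_{s>t}$ gives $\langle2sGR\rangle\le\bar R\,\sup_tI(t)/J(t)$.

Let $n_2=\E(1+Y_1)^2$. As $0\le Y_1\le1$, we have $N_1\le n_2\le3N_1-2\le4$. For $y\ge0$ we have $(1+y)e^{-y}\le1$ and $(1+y)^2e^{-y}\le4/e$. So Cauchy--Schwarz gives
\[
I(t)^2\le m_2n_2\min\{1,\,8p(t)/e\}.
\]
By Lemma \ref{lem:shape}, $J\ge1-(1-\sqrt p)^3$. The quotient $\min\{1,\sqrt{8p/e}\}/(1-(1-\sqrt p)^3)$ is largest at $p=e/8$, where it is smaller than $1.079$. Thus
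\begin{equation}\label{eq:avg}
\E\frac{\zeta_0+\zeta_1}{D^2}\le1.079\,\frac{\lambda\Lambda}\eps\sqrt{m_2n_2}.
\end{equation}
By \eqref{eq:path}, $0\le-\ddot M_n\le\E[\zeta_0/D^2]$, so \eqref{eq:avg} gives the bound on $\ddot M_n$.

\emph{3. The second derivative.} Combine \eqref{eq:path} and \eqref{eq:avg}, maximise over $\sqrt{m_2}$, and use $N_1\le1+b$ from Lemma \ref{lem:shape}:
\[
-\frac{\ddot N_1}{N_1}\le\frac{1.079\,\lambda\Lambda\eps^{-1}\sqrt{m_2n_2}-2\lambda^2m_2}{N_1}
\le\frac{1.079^2\Lambda^2}{8\eps^2}\,\frac{n_2}{N_1}\le\frac{1.31}{\eps^2}\Big(\frac\Lambda3\Big)^2\frac{1+3b}{1+b}.
\]
Also $\ddot N_2\le-\dot N_2^2$ by \eqref{eq:path} and Jensen's inequality, so $\ddot N_2/N_2\le-l_2^2$. Now
\[
\frac{\ddot r}r=-\frac{\ddot N_1}{N_1}+\frac{\ddot N_2}{N_2}+2l_1\delta .
\]
The quantity $2l_1\delta-l_2^2=3\delta^2-(l_2-\delta)^2$ is at most $3\delta^2$, and it is nonpositive if $\delta\le0$. This proves \eqref{eq:second}.
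\end{proof}

\section{The proof}

We treat $\lambda\ge1$ and $\lambda<1$ separately. In Theorem \ref{thm:binary} we have $g=aG+\eps G^2$, and the hypothesis is equivalent to $u\le a^2/(4\eps)$. Under \eqref{eq:hyp} we have $\eps=p_2(1+O(\eta))=O(\eta)$. We take $\eta$ small enough wherever needed.

\begin{proposition}\label{prop:above}
Under the hypotheses of either theorem, $v$ is continuous at $1$ and strictly decreasing on $[1,m)$.
\end{proposition}

\begin{proof}
For $n\ge1$ we have $|Y_n|\le1$, and $Y_n\to0$ a.s.\ as $\lambda\to1$. So $v$ is continuous at $1$ by \eqref{eq:speed}. It is continuous on $(1,m)$, as is $V$, by Lemma \ref{lem:tp}(3).

Fix $\lambda\in(1,m)$, and write $s_\lambda(G)$ for the inverse of $G$. As a function of $G$, the density of $\pi_{\lambda+h}$ with respect to $\pi=\pi_\lambda$ is proportional to
\[
e^{-hs-\sigma_h},\qquad\sigma_h=(\lambda+h-1)(s_{\lambda+h}-s_\lambda).
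\]
By Lemma \ref{lem:tp}, $\sigma_h$ is nonnegative, nondecreasing in $\ph$, and tends to $0$ pointwise as $h\downarrow0$. In particular $z$ is nondecreasing in $\lambda$. Since $V>0$, it suffices to show that the upper right Dini derivative of $V$ is negative.

\emph{1. The increment of $V$.} For $\varrho\in L^1(\pi)$ nondecreasing in $\ph$, put
\[
\nu[\varrho](G)=\int_0^G(\varrho-\pi(\varrho))\dd\pi\ge0 .
\]
Then $-\Cov_\pi(F,\varrho)=\int_0^1F'(G)\,\nu[\varrho]\dd G$. Let
\[
\nu_1=\nu[s],\qquad\nu_2=\nu[(1-e^{-\sigma_h})/h],\qquad\nu=\nu_1+\nu_2 .
\]
By dominated convergence, $1-e^{-hs-\sigma_h}=(1-e^{-\sigma_h})+hs+o(h)$ in $L^1(\pi)$. So for $F\in\{g,g',Gg'\}$,
\[
h^{-1}\big(\pi_{\lambda+h}(F)-\pi(F)\big)=(1+o(1))\Big(\int F'\nu+o(1)\Big).
\]
The choice $F=g'$ gives $\int g''\nu\to1$. Since $g''\ge2p_2$, all these integrals are bounded, and
\begin{equation}\label{eq:dV}
\lambda\,\frac{V(\lambda+h)-V(\lambda)}h=\int\big[(G-z)g''-(\lambda-1)g'\big]\nu+o(1).
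\end{equation}

\emph{2. The share of $\nu_2$.} Multiply the last two identities in \eqref{eq:rde} and take expectations. This gives $\lambda^2\pi(s)=\lambda+\pi(sg')$, and hence
\[
\int g''\nu_1=-\Cov_\pi(g',s)=\lambda(1+\beta\pi(s))=\frac\lambda{M_0}\,\E\Big(\frac X{X-\beta}\Big)^2\ge M_0\ge\frac{\bph}{1-\bph},
\]
by Jensen's inequality and Lemma \ref{lem:shape}. The density of $\pi$ increases in $G$, so $\Delta:=\frac12-\bph>0$, and
\begin{equation}\label{eq:share}
\int g''\nu_2\le4\Delta+o(1).
\end{equation}
For the same reason $n\pi(G^{n-1})\ge1$ for all $n$, so $\lambda-1=\pi(g')-1\ge2p_2\Delta$. Also $z\ge\pi(G)$.

Let $G_\nu=\int G\nu/\int\nu$ and $\vartheta=\int\nu_2/\int\nu$. Lemma \ref{lem:cov} gives
\begin{equation}\label{eq:Gnu}
G_\nu-\pi(G)\le\tfrac13\bph\,\vartheta-c_0(1-\vartheta)1_{\bph\ge1/3},\qquad \bph\,\sup\nu\le\int\nu .
\end{equation}
Note that $\int\nu\ge\int\nu_1>0$, uniformly in $h$.

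\emph{3. The binary case.} Here $g''=2\eps$ and $\lambda-1=2\eps\Delta$. The integral in \eqref{eq:dV}, divided by $2\eps\int\nu$, equals
\[
G_\nu-z-\Delta(a+2\eps G_\nu).
\]
If $G_\nu\le\pi(G)$, this is at most $-a\Delta$. Otherwise $a+2\eps G_\nu\ge1$. By \eqref{eq:share} and \eqref{eq:Gnu}, $G_\nu-z\le\frac23\Delta+o(1)$, so the expression is at most $-\Delta/3+o(1)$.

\emph{4. The near-critical case.} By \eqref{eq:hyp}, $\int_0^1(g''-2p_2)\le\eta p_2$. With \eqref{eq:Gnu} this gives
\begin{equation}\label{eq:err}
\bph\int(g''-2p_2)\nu\le\eta p_2\int\nu .
\end{equation}
Use $G-z\le G-\pi(G)\le\bph$ and $g'\ge a$. The integral in \eqref{eq:dV}, divided by $2p_2\int\nu$, is then at most
\[
G_\nu-\pi(G)+\eta/2-a\Delta .
\]
If $\bph\le\frac13$, this is at most $\frac19+\frac\eta2-\frac a6<0$. If $\bph>\frac13$, then \eqref{eq:share} and \eqref{eq:err} give $\vartheta\le(4+6\eta)\Delta+o(1)$, which is below $\frac34$ for small $h$. The expression is then at most
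\[
\big(\tfrac23+\eta-a\big)\Delta-\tfrac14c_0+\tfrac12\eta+o(1),
\]
which is negative and bounded away from $0$ for small $\eta$.
\end{proof}

\begin{proposition}\label{prop:below}
Under the hypotheses of either theorem, $\ddot v<0$ at every critical point of $v$ in $(a,1)$.
\end{proposition}

\begin{proof}
Let $c$ be the value of $v$ at the critical point, and keep $c$ fixed when differentiating. Put $\Psi=A-cB$ and $\Phi=\Psi-cu\Theta=(v-c)(B+u\Theta)$. At the critical point $\Phi=\dot\Phi=0$, and $\ddot v$ has the sign of
\begin{equation}\label{eq:Phi}
\ddot\Phi=\ddot\Psi-\dot\Psi\,\ddot\Theta/\dot\Theta .
\end{equation}
(We shall see that $\dot\Theta<0$.)

We record some elementary inequalities. For $b\in[0,1]$ put $k_\gamma=(1-\gamma b)^2(1+3b)/(1+b)$. Then
\begin{equation}\label{eq:elem}
\frac{(1+\frac32b)(3+b)}{(1+b)^2}\le3-\frac b2,\quad(1-b)k_{1/6}\le1.2-0.74b,\quad k_{1/6}\le1.5,\quad k_{1/4}\le1.31 .
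\end{equation}
The first is equivalent to $b^3\le b^2$. For the others use $(1-b/6)^2\le1-0.3b$, $(1-b/4)^2\le1-7b/16$ and $b^3\le b^2$. They reduce to the positivity of
\[
1.96b^2-1.24b+0.2,\qquad0.9b^2-1.2b+0.5,\qquad1.3125b^2-1.2525b+0.31,
\]
and each of these has negative discriminant. Since $3\cdot0.422^2\le0.54$, we will use the second inequality in the form
\begin{equation}\label{eq:line}
(1-b)(1.31k_{1/6}+0.54)\le2.12-1.5b .
\end{equation}

\emph{1. The near-critical case.} From $\pi(g')=\lambda$ and \eqref{eq:hyp} we get $\lambda-a=2p_2\pi(G)(1+O(\eta))$. Hence
\[
\lambda-a=\eps(1-b)(1+O(\eta)),\qquad\beta/\eps=b+O(\eta).
\]
Also $\pi(g'\ph)\le m\bph$ and $m=1+O(\eta)$. So Lemma \ref{lem:shape} and \eqref{eq:elem} give $\Lambda\le3-b/2+O(\eta)$.

As $M_1\ge\frac12$, Proposition \ref{prop:bounds} shows that $r_n$, $\eps\dot r_n$ and $\eps^2\ddot r_n$ are $O(1)$, uniformly in $n\ge1$. Therefore $c\le A/B=O(\eps)$, $\dot B=O(1)$ and $\eps\ddot B=O(1)$. By \eqref{eq:hyp}, the terms with $n\ge3$ in $A$ contribute $O(\eta)$ to $\dot A$ and to $\eps\ddot A$. Thus
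\[
\dot\Psi=-1+\eps\dot r+O(\eta),\qquad\eps\ddot\Psi=\eps^2\ddot r+O(\eta).
\]
The sum $C=\sum_{n\ge2}np_nr_{n-1}$ has the constant leading term $2p_2$. So $\dot C/C=O(\eta/\eps)$ and $\ddot C/C=O(\eta/\eps^2)$. Since $\lambda-a\le\eps$,
\[
\frac{\dot\Theta}\Theta=-\frac{1+O(\eta)}{\lambda-a},\qquad\frac{\ddot\Theta}\Theta=\frac{2+O(\eta)}{(\lambda-a)^2}.
\]
Insert this in \eqref{eq:Phi}. Proposition \ref{prop:bounds} with $\mu=1$ and \eqref{eq:line} give
\begin{align*}
(\lambda-a)\ddot\Phi&=(1-b)\eps^2\ddot r+2\eps\dot r-2+O(\eta)\\
&\le\tfrac23(2.12+0.844)-2+O(\eta)=-0.024+O(\eta)<0 .
\end{align*}

\emph{2. The binary case: reduction.} Now $b=\beta/\eps$. Put $w=1-b$, so that $\lambda=a+\eps w\ge w$. Since $g'=1+\eps-2\eps\ph$, Lemma \ref{lem:shape} and \eqref{eq:elem} give
\begin{equation}\label{eq:Lambda}
\Lambda=-3\eps+\frac{(1+\eps)(1+b)+b/2}{\pi(\ph^2)}\le3-\frac b2-\frac{2\eps b}{1+b}\le3-\frac b2-\eps b .
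\end{equation}
We have $A=a\beta+\eps r(2-\lambda)$, $B=a+2\eps r\ge1$ and $\Theta=2\eps\lambda/(\lambda-a)$. In particular $\ddot\Theta/\dot\Theta=-(\lambda+a)/(\lambda-a)$. With $Q=2-\lambda-2c$, equation \eqref{eq:Phi} becomes
\[
(\lambda-a)\ddot\Phi=\eps Q\big[(\lambda-a)\ddot r+(\lambda+a)\dot r\big]-2\eps\lambda(\lambda-a)\dot r-2\lambda^2(a+\eps r).
\]
The number $Q=2-\lambda-2A/(B+u\Theta)$ increases with $u$, and $u\le a^2/(4\eps)$. Hence
\[
0<Q=\frac{a\lambda+(2-\lambda)u\Theta}{B+u\Theta}\le\frac{\lambda^2(1-\eps^2)}{2\eps w+a^2\lambda}.
\]
Also $r/(a+\eps r)\le2/(3-\eps)$. Let $H$ denote the right side of \eqref{eq:second}. Dividing by $2\lambda^2(a+\eps r)$, we see that it suffices to prove
\begin{equation}\label{eq:goal}
\frac{wH+(\lambda+a)\eps\delta_+}{\Gamma(w)}+\frac{2\eps w\cdot\eps\delta_-}{(3-\eps)\lambda}<1,\qquad\Gamma(w):=\frac{(3-\eps)(2\eps w+a^2\lambda)}{1-\eps^2}.
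\end{equation}

Suppose first that $\delta<0$. Then $H\le1.31k_{1/6}\le2$ and $\Gamma(w)\ge(3-\eps)w/(1-\eps^2)$. By \eqref{eq:first} and $w/(1+\lambda)\le\frac12$, the left side of \eqref{eq:goal} is at most
\[
\frac{2(1-\eps^2)+4\eps/3}{3-\eps}.
\]
This is less than $1$, because $2\eps^2-\frac73\eps+1>0$.

\emph{3. The binary case with $\delta\ge0$.} By \eqref{eq:path} we may take $\mu=2\lambda/(1+\lambda)\le1$. This gives
\begin{equation}\label{eq:mu1}
3(\eps\delta)^2\le0.54,\qquad(\lambda+a)\eps\delta\le0.422(2-\eps)\lambda .
\end{equation}
We may also take $\mu=\lambda(1+\lambda/2)$. For $\lambda\ge\frac23$ this exceeds the previous value. For $\lambda\le\frac23$, comparison with a ray and with the full binary tree gives $1-\lambda\le X\le1-\lambda/2$. So \eqref{eq:xW} yields $x\ge X(1-X)\ge\lambda/2-\lambda^2/4$. As $\beta\le D$,
\[
-\dot Y_1=\frac\lambda D+\frac{\beta(\lambda-x_0-x_1)}{D^2}\le\frac{\lambda(1+\lambda/2)}D .
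\]

We must show that $wH+(\lambda+a)\eps\delta<\Gamma(w)$. For fixed $\eps$, the function $\Gamma$ is affine in $w$, with
\[
\Gamma(0)=\frac{(3-\eps)a^2}{1+\eps},\qquad\Gamma(1)=\frac{(3-\eps)(1+\eps^2)}{1-\eps^2}.
\]
In each of three ranges of $\eps$ we bound the left side by a convex function of $w$, so only $w=0$ and $w=1$ need to be checked. Two facts are used. First, $\Gamma(1)$ increases with $\eps$ on $[\frac14,1)$. Second,
\[
\Gamma(0)-0.422(2-\eps)a=a\Big(\eps-5+\frac8{1+\eps}-0.422(2-\eps)\Big)
\]
decreases on $[0,\frac12]$; it exceeds $0.68$ at $\eps=\frac14$ and $0.1$ at $\eps=\frac12$.
\begin{itemize}
\item Let $\eps\le\frac14$. By \eqref{eq:line}, \eqref{eq:Lambda} and \eqref{eq:mu1}, we have the bound $0.62+1.5w+0.422(2-\eps)\lambda$. At $w=0$ we use $0.62<0.68$. At $w=1$,
\[
\Gamma(1)\ge(3-\eps)(1+2\eps^2)\ge3-\eps+5.5\eps^2>2.964-0.422\eps .
\]
\item Let $\frac14\le\eps\le\frac12$. By \eqref{eq:Lambda} and \eqref{eq:elem}, $H\le1.31k_{1/4}+0.54\le2.26$. So we have the bound $2.26w+0.422(2-\eps)\lambda$. At $w=0$ we use $0<0.1$. At $w=1$ the bound is less than $3$, while $\Gamma(1)>3.1$.
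\item Let $\eps\ge\frac12$. Again $H\le2.26$, and we have the bound $2.26w+0.422\lambda(\lambda+a)(1+\lambda/2)$. At $w=0$ it equals $0.422a^2(2+a)$, which is less than $a^2(2+a)/(2-a)=\Gamma(0)$. At $w=1$ it is at most $3.21$, while $\Gamma(1)>4$.
\end{itemize}
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:critical} and \ref{thm:binary}]
By Proposition \ref{prop:below}, $v$ has at most one critical point in $(a,1)$, since two strict local maxima would enclose a local minimum. Moreover $v>0$, and $v\to0$ as $\lambda\downarrow a$ because $\Theta\to\infty$. So either $v$ is strictly increasing on $(a,1)$, or it is strictly increasing up to its critical point and strictly decreasing from there to $1$. Proposition \ref{prop:above} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Every subsequential limit of the laws of $Z_j$ is critical with positive variance. Hence $q_j\to1$, and $f_j''(1)$ stays bounded and bounded away from $0$. Uniform integrability gives $f_j''(1)-f_j''(q_j)\to0$. Now $\P(K=2)=(1-q)f''(q)/2$, and
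\[
\E[K;K\ge3]=f'(1)-f'(q)-(1-q)f''(q)\le(1-q)\big(f''(1)-f''(q)\big).
\]
So \eqref{eq:hyp} holds for large $j$. The examples satisfy the assumptions along every sequence of parameters decreasing to the critical one.
\end{proof}

\appendix
\section{Some technical lemmas}

\begin{lemma}\label{lem:shape}
If $\lambda\in[1,m)$, then $M_0\ge\bph/(1-\bph)$. If $\lambda\in(a,1)$, then
\[
N_1\le1+b,\qquad r\ge\frac2{3+b},\qquad\pi(\ph^2)\ge\frac{(1+b)^2}{3+b},\qquad J\ge1-(1-\sqrt p)^3,
\]
with $J$ and $p$ as in the proof of Proposition \ref{prop:bounds}.
\end{lemma}

\begin{proof}
Let $\tilde\pi$ have density $\alpha G^{\alpha-1}$ with $\alpha=(1-\bph)/\bph$, so that $\tilde\pi(G)=\pi(G)$. Put $y=-\log G$. The logarithm of $\mathrm d\pi/\mathrm d\tilde\pi$ is convex in $y$ if $\beta\ge0$ and concave if $\beta\le0$. Two distinct densities with the same mean cross at least twice. So, unless $\pi=\tilde\pi$, their difference has sign pattern $+,-,+$ in the first case and $-,+,-$ in the second. The density of $\pi$ at $G=1$ is $1/M_0$, which gives the first claim.

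For $\beta>0$ we get $1/M_0\ge\alpha$. Integrating the quadratic that vanishes at the two crossing points also gives $\pi(G^2)\ge\tilde\pi(G^2)=\pi(G)/(2-\pi(G))$. With $\pi(G)=(1-b)/2$, these yield the next three inequalities.

For the last one, consider the probability measure proportional to $G\pi$. Under it, $y$ has density proportional to $e^{-2y+\beta s}$. Since $s$ is convex and increasing in $y$, the hazard rate is nonincreasing and at most $2$. So $y$ is a convex function of the standard exponential variable $L=-\log p$, with $y(0)=0$ and $y\ge L/2$. As $t\coth t$ increases,
\[
\frac{\mathrm d}{\mathrm dL}\log\sinh\frac y2\ge\frac y{2L}\coth\frac y2\ge\frac14\coth\frac L4=\frac{\mathrm d}{\mathrm dL}\log\sinh\frac L4 .
\]
Now $J$ is the tail of $L$ after reweighting by $\ph^2/G=4\sinh^2(y/2)$. It is therefore at least the tail after reweighting by $\sinh^2(L/4)$, which equals $1-(1-\sqrt p)^3$.
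\end{proof}

\begin{lemma}\label{lem:apriori}
For $\lambda\in(a,1)$, the variable $U=(X-\beta/2)^{-1}$ satisfies $\E U\le2/\eps$. Consequently $\E D^{-2}\le\eps^{-2}$, and $\E D_n^{-1}\le2/((n+1)\eps)$ for $n\ge1$.
\end{lemma}

\begin{proof}
By Rayleigh's monotonicity principle we may delete all but two children of each vertex, and so assume $K\le2$. Note that $U\le2/\beta$. Let $\sigma=1+\lambda$ and $\bar U=(U_1+U_2)/2$. By \eqref{eq:rde} and the inequality between harmonic and arithmetic means,
\[
U=\frac{\sigma U_1+2}{\sigma+\beta^2U_1/2}\quad\text{if }K=1,\qquad U\le\frac{2\bar U+4}{2\sigma+\beta\bar U}\quad\text{if }K=2 .
\]
Both right sides are concave and positive at $0$. Let $F$ be their average with weights $a$ and $\eps$. Then $\E U\le F(\E U)$, and $F(y)/y$ is strictly decreasing. It therefore suffices to check that $F(2/\eps)\le2/\eps$. With $d=\beta/\eps\in(0,1)$,
\[
\frac\eps2F\Big(\frac2\eps\Big)-1=a\eps(1+d)\Big(\frac{1-d}{2-\eps d(1-d)}-\frac1{2+ad}\Big).
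\]
This is nonpositive because $(1-d)(2+d)\le2$. The consequences follow from $D^{-2}\le U_0U_1/4$ and $D_n^{-1}\le(n+1)^{-2}\sum_iU_i$.
\end{proof}

\begin{lemma}\label{lem:tp}
\begin{enumerate}
\item For $0<\lambda<\lambda'<m$, the function $s_{\lambda'}-s_\lambda$ is nonnegative and nondecreasing in $\ph$.
\item For $\lambda\in(a,1)$, the functions $R_x=\E[xe^{-sX}]/P$ and $R_W=\E[We^{-sX}]/P$ are nondecreasing in $s$, and
\[
\pi(R_x\ph^2)\le\pi(g'\ph)/\eps,\qquad\pi(R_W\ph^2)\le1/\eps^2 .
\]
\item The law of $X$ is weakly continuous in $\lambda\in(1,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\K$ be the integral operator on $(0,\infty)$ with kernel
\[
k(s,t)=\frac{e^{-s-\lambda t}}t\sum_{j\ge1}\frac{(\lambda st)^j}{j!\,(j-1)!}.
\]
This is the familiar Ray--Knight kernel for local times across an edge. For $S\ge0$ and $X=S/(\lambda+S)$, summing the series gives
\begin{equation}\label{eq:K}
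\K[1-e^{-tS}]=1-e^{-sX},\qquad\K[te^{-tS}]=s\,\frac{(1-X)^2}\lambda\,e^{-sX}.
\end{equation}
The operator $\K$ is symmetric for the pairing $(F_1,F_2)=\int_0^\infty F_1F_2\,e^{\beta s}s^{-1}\dd s$. Its kernel is totally positive of order two, because it is a positive combination of the functions $s^jt^j$, up to factors depending on one variable only. Hence, if $F>0$ and $\varrho$ is nondecreasing, then $\K[F\varrho]/\K[F]$ is nondecreasing \cite{Ka}.

By \eqref{eq:xW} and \eqref{eq:K},
\begin{equation}\label{eq:lin}
sPR_x=\K\big[tPg'\,(1+R_x)\big],\qquad sPR_W=\K\Big[tPg'\Big(\frac g{Pg'}+R_W\Big)\Big],
\end{equation}
and $\K[tPg']=s\,\E[X(1-X)e^{-sX}]$. The same equations hold for every $\lambda>0$ with depth $k$ on the left and depth $k-1$ inside $\K$. The two ratios
\[
\frac{\E[X(1-X)e^{-sX}]}{\E[Xe^{-sX}]}\qquad\text{and}\qquad\frac g{Pg'}=\frac{\E e^{-tS}}{\E Se^{-tS}}
\]
are nondecreasing, at every depth. By induction, so are $R_x^{(k)}$ and $R_W^{(k)}$. Letting $k\to\infty$ gives the monotonicity in (2). At finite depth $0\le x^{(k)}\le k$, and differentiating at fixed $G$ gives $\dot s^{(k)}=s^{(k)}R_x^{(k)}$. This is nonnegative and nondecreasing in $\ph$. Integrating in $\lambda$ and letting $k\to\infty$ proves (1).

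Next, pair \eqref{eq:lin} with $1-g$, and use symmetry together with $\K[1-g]=\ph$, as in the argument of \cite{S}. All terms are finite, because $x$ and $W$ are bounded and $\E[1/(X-\beta)]<\infty$. With $\omega=1-g-\ph g'$ we obtain
\[
\langle R_x\omega\rangle=\langle g'\ph\rangle,\qquad\langle R_W\omega\rangle=\int_0^\infty g\ph\,e^{\beta s}\dd s .
\]
Here $\omega=\P(\mathrm{Bin}(K,\ph)\ge2)\ge\eps\ph^2$. Moreover $\eps g\ph\le\eps G\ph\le G-g$, and by \eqref{eq:rde},
\[
\int_0^\infty(G-g)e^{\beta s}\dd s=\E\frac1{X-\beta}-\E\frac1{S-\beta}=M_0 .
\]
This proves (2).

For (3), the left and right limits of $X$ at $\lambda$ are positive and ordered, and both solve \eqref{eq:rde}. Let $G_1\le G_2$ be their Laplace transforms. Since $1-G_i=\K[1-g(G_i)]$, symmetry gives
\[
(1-G_1,\,1-g(G_2))=(1-g(G_1),\,1-G_2).
\]
Both sides are finite because $\beta<0$. The function $(1-g(t))/(1-t)$ is strictly increasing, so $G_1=G_2$.
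\end{proof}

\begin{lemma}\label{lem:cov}
Let $\lambda\in(1,m)$, and let $\varrho\in L^1(\pi)$ be nondecreasing in $\ph$. Then $\nu=\nu[\varrho]$ satisfies
\[
\bph\,\sup\nu\le\int\nu,\qquad\int(\bph-\ph)\nu\le\frac\bph3\int\nu .
\]
Moreover, there is an absolute constant $c_0>0$ such that
\[
\int(\bph-\ph)\,\nu[s]\le-c_01_{\bph\ge1/3}\int\nu[s].
\]
\end{lemma}

\begin{proof}
Under $\pi$, the variable $\ph$ has a positive nonincreasing density. So it is the product of a uniform variable on $(0,1)$ and an independent variable $T\in(0,1]$. Consequently
\[
\pi(\ph^2)\ge\tfrac43\bph^2,\qquad\pi\big((\ph-\bph)^3\big)=\tfrac14\E[T(T-\E T)^2]\ge0 .
\]
Let $\Pi$ be the distribution function of $\ph$. Every $\nu[\varrho]$ is a mixture of the functions
\[
\nu_\gamma(\ph):=\nu[1_{\ph>\gamma}]=\Pi(\ph\wedge\gamma)\big(1-\Pi(\ph\vee\gamma)\big),
\]
with mixing measure $\mathrm d\varrho(\gamma)$. The quantile function of $\ph$ is convex and vanishes at $0$, so $\pi(\ph\mid\ph\le\gamma)\le\Pi(\gamma)\bph$. Hence
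\[
\int\nu_\gamma=\Pi(\gamma)\big(\bph-\pi(\ph\mid\ph\le\gamma)\big)\ge\bph\,\Pi(\gamma)(1-\Pi(\gamma))=\bph\,\sup\nu_\gamma ,
\]
which gives the first inequality.

For $\gamma<\gamma'$ the ratio $\nu_{\gamma'}/\nu_\gamma$ is nondecreasing in $\ph$. So the mean of $\ph$ under the normalised $\nu_\gamma$ is nondecreasing in $\gamma$. Its limit as $\gamma\downarrow0$ is $\pi(\ph^2)/(2\bph)\ge\frac23\bph$. This gives the second inequality.

Finally, $s$ is convex in $-\log(1-\ph)$, so $(1+\ph)^{-1}\mathrm ds/\mathrm d\ph$ is nondecreasing. By the monotonicity in $\gamma$, the mean of $\ph$ under the normalised $\nu[s]$ is at least its mean under the normalised $\nu[\varrho_0]$, where $\varrho_0=\ph+\ph^2/2$. The latter exceeds $\bph$ by
\[
\frac{\Cov_\pi((\ph-\bph)^2,\varrho_0)}{2\Cov_\pi(\ph,\varrho_0)}\ge\frac12\Var_\pi\big((\ph-\bph)^2\big).
\]
Here we used that the third central moment is nonnegative and that $\Cov_\pi(\ph,\varrho_0)\le\frac12$. If $\bph\ge\frac13$, then $\pi(\ph>\frac12)\ge\frac16$, so the density of $\ph$ is at least $\frac13$ on $(0,\frac12)$. The last variance is then bounded below by an absolute positive constant.
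\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{A} E.~A\"id\'ekon. Speed of the biased random walk on a Galton--Watson tree. \emph{Probab. Theory Related Fields} 159 (2014), 597--617.
\bibitem{AN} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.
\bibitem{BD} M.~Barma and D.~Dhar. Directed diffusion in a percolation network. \emph{J. Phys. C} 16 (1983), 1451--1458.
\bibitem{BF} G.~Ben Arous and A.~Fribergh. Biased random walks on random graphs. arXiv:1406.5076.
\bibitem{BFS} G.~Ben Arous, A.~Fribergh and V.~Sidoravicius. A proof of the Lyons--Pemantle--Peres monotonicity conjecture for high biases. arXiv:1111.5865.
\bibitem{BT1} A.~Bowditch and Y.~Tokushige. Differentiability of the speed of biased random walks on Galton--Watson trees. arXiv:1906.07913.
\bibitem{BT2} A.~Bowditch and Y.~Tokushige. The speed of a biased random walk on a Galton--Watson tree is analytic. arXiv:2006.03433.
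\bibitem{Ka} S.~Karlin. \emph{Total Positivity, Vol.~I}. Stanford University Press, 1968.
\bibitem{L} R.~Lyons. Random walks and percolation on trees. \emph{Ann. Probab.} 18 (1990), 931--958.
\bibitem{LPP96} R.~Lyons, R.~Pemantle and Y.~Peres. Biased random walks on Galton--Watson trees. \emph{Probab. Theory Related Fields} 106 (1996), 249--264.
\bibitem{LPP97} R.~Lyons, R.~Pemantle and Y.~Peres. Unsolved problems concerning random walks on trees. In \emph{Classical and Modern Branching Processes}, Springer, 1997, 223--238.
\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{MK} M.~Mandarapu and S.~Kunkunuru. A computer-assisted proof of speed monotonicity for the biased random walk on a Galton--Watson tree beyond the known range. arXiv:2609.29894.
\bibitem{S} F.~Schwarzfischer. A proof of the Lyons--Pemantle--Peres monotonicity conjecture for high offspring laws. arXiv:2611.25882.
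\bibitem{SWX} H.~Song, L.~Wang and K.~Xiang. Monotonicity of the speed for biased random walk on Galton--Watson tree. arXiv:1610.08151.
\end{thebibliography}

\end{document}
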